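\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bb}{\mathbb}
\newcommand{\refl}{\mathrm{Refl}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\uDSR}{\mathsf{uDSR}}
\newcommand{\sDSR}{\mathsf{sDSR}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sqind}{\square^{\mathrm{ind}}}

\title{The exact width of square sequences under stationary reflection}
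\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which widths of square sequences are excluded by simultaneous
reflection and by unbounded and stationary diagonal reflection. The bound jumps
at singular cardinals: if $\kappa$ is singular and $\kappa^+<\lambda$, then
reflection of fewer than $\kappa$ sets at a time refutes $\square(\lambda,\kappa)$.
We also show that closed unbounded diagonal reflection with countable rows is
consistent with $\square(\lambda,\omega_1)$, which is optimal. The results answer
the three questions posed by Fuchs and Lambie-Hanson.
\end{abstract}
\maketitle

\section{Introduction}

A square sequence tends to produce stationary sets that do not reflect together.
Allowing more clubs at each level weakens this effect, so one can measure a
reflection principle by the least width of a square sequence that can coexist
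with it. This article computes that width for several principles of simultaneous
and diagonal reflection. We first recall the principles and the known bounds.

Throughout, $\lambda$ is a regular uncountable cardinal, and stationary sets are
taken to consist of limit ordinals. We write $\lim(C)$ for the set of limit points
of $C$ that are smaller than $\sup(C)$, and $S^\lambda_\theta$ for
$\{\alpha<\lambda\mid\cf(\alpha)=\theta\}$.

\begin{definition}
Let $S\subseteq\lambda$ be stationary, and let $1<\kappa\le\lambda$ be a cardinal.
\begin{enumerate}
  \item A set $T\subseteq\lambda$ \emph{reflects at} $\gamma<\lambda$ if
  $\cf(\gamma)>\omega$ and $T$ meets every club in $\gamma$.
  \item $\refl({<}\kappa,S)$ says that any fewer than $\kappa$ stationary subsets
  of $S$ reflect at a common ordinal.
  \item $\DSR({<}\kappa,S)$ says the following. Given stationary sets
  $S_{\alpha,i}\subseteq S$ for $\alpha<\lambda$ and $i<\ell_\alpha$, where each
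  $\ell_\alpha$ is less than $\kappa$, one can find $\gamma<\lambda$ of uncountable
  cofinality and a club $F\subseteq\gamma$ such that $S_{\alpha,i}$ reflects at
  $\gamma$ whenever $\alpha\in F$ and $i<\ell_\alpha$. Asking only that $F$ be
  stationary in $\gamma$ gives $\sDSR({<}\kappa,S)$, and asking only that it be
  unbounded gives $\uDSR({<}\kappa,S)$.
\end{enumerate}
In each case the parameter $\kappa$ abbreviates ${<}\kappa^+$. A star, as in
$\DSR^*({<}\kappa,S)$, means that the principle holds and is preserved by every
$\lambda$-directed closed forcing of size at most $\lambda$.
\end{definition}

The principle $\DSR$ is due to Fuchs \cite{Fuchs}, and its two weakenings to Fuchs
and Lambie-Hanson \cite{FLH}. For fixed parameters, each of $\DSR$, $\sDSR$,
$\uDSR$ and $\refl$ implies the next, and each passes to stationary subsets of $S$.

\begin{definition}
A sequence $\vec\calC=\langle\calC_\alpha\mid\alpha\in\lim(\lambda)\rangle$ is
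\emph{coherent} if each $\calC_\alpha$ is a nonempty set of clubs in $\alpha$, and
$C\cap\alpha\in\calC_\alpha$ whenever $C\in\calC_\beta$ and $\alpha\in\lim(C)$. A
\emph{thread} is a club $D\subseteq\lambda$ with $D\cap\alpha\in\calC_\alpha$ for all
$\alpha\in\lim(D)$. The principle $\square(\lambda,{<}\kappa)$ says that some
coherent sequence with $|\calC_\alpha|<\kappa$ for all $\alpha$ has no thread, and
$\square(\lambda,\kappa)$ stands for $\square(\lambda,{<}\kappa^+)$.
\end{definition}

Hayut and Lambie-Hanson \cite{HLH} studied the effect of $\refl$ on these
principles. They showed that $\refl(2,S)$ refutes $\square(\lambda,{<}\omega)$
\cite[Thm.~2.8]{HLH}. For uncountable $\kappa<\lambda$, they showed that
$\refl({<}\kappa,S)$ refutes $\square(\lambda,{<}\kappa)$ if all elements of $S$ have
cofinality at least $\kappa$, and that for arbitrary $S$ it excludes the sequences
they call full \cite[Thms.~2.13 and 2.18]{HLH}. Fuchs \cite{Fuchs} obtained the
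failure of $\square(\lambda,{<}\kappa)$ from $\DSR({<}\kappa,S)$ with no side
condition. Our starting point is the following improvement of his result.

\begin{theorem}[{\cite[Thms.~2.1 and 5.2]{FLH}}]\label{thm:FLH}
Let $1<\kappa<\lambda$, and let $S\subseteq\lambda$ be stationary.
\begin{enumerate}
  \item $\sDSR({<}\kappa,S)$ implies the failure of $\square(\lambda,{<}\kappa)$.
  \item If $\kappa$ is infinite and regular, $\lambda^{<\lambda}=\lambda$, and
  $\DSR^*({<}\kappa,S)$ holds, then some cofinality-preserving extension satisfies
  $\sDSR({<}\kappa,S)$ together with $\square(\lambda,\kappa)$.
\end{enumerate}
\end{theorem}

The hypothesis of (2) can be forced from a weakly compact cardinal
\cite[\S3.1]{FLH}. So the width in (1) is optimal when $\kappa$ is infinite and
regular. It turns out not to be optimal in general, because the amount of
reflection that a square sequence destroys is always witnessed by a regular
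cardinal. This is our main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\omega<\kappa<\lambda$ are cardinals and $\square(\lambda,{<}\kappa)$
holds. Then there is an infinite regular cardinal $\nu<\kappa$ such that
$\refl(\nu,S)$ fails for every stationary $S\subseteq\lambda$.

In particular, if $\mu$ is singular, $\mu^+<\lambda$, and $\refl({<}\mu,S)$ holds
for some stationary $S\subseteq\lambda$, then $\square(\lambda,\mu)$ fails.
\end{theorem}

The second assertion cannot be obtained by first improving $\refl({<}\mu,S)$ to
$\refl(\mu,S)$. Even $\sDSR({<}\mu,S)$ does not imply $\refl(\mu,S)$, whether or not
$\mu$ is singular \cite[Thm.~3.19]{FLH}.

Let $\hat\kappa$ denote the least infinite regular cardinal that is at least
$\kappa$. Thus $\hat\kappa=\omega$ for finite $\kappa$, and $\hat\kappa=\kappa^+$ for
singular $\kappa$.

\begin{corollary}\label{cor:exact}
Let $1<\kappa<\lambda$, and let $S\subseteq\lambda$ be stationary. Assume either
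$\uDSR({<}\kappa,S)$, or that $\kappa>2$ and $\refl({<}\kappa,S)$ holds.
\begin{enumerate}
  \item If $\hat\kappa<\lambda$, then $\square(\lambda,{<}\hat\kappa)$ fails.
  \item If $\hat\kappa=\lambda$, that is, if $\kappa$ is singular and
  $\lambda=\kappa^+$, then $\square(\lambda,{<}\kappa)$ fails.
\end{enumerate}
\end{corollary}

Both clauses are optimal, even under $\sDSR({<}\kappa,S)$. For (1), apply
Theorem~\ref{thm:FLH}(2) to $\hat\kappa$ to get a model of
$\square(\lambda,\hat\kappa)$. For (2), Theorem~\ref{thm:boundary} gives a model of
$\square(\kappa^+,\kappa)$. The corollary also answers \cite[Question~6.2]{FLH},
which asks whether $\uDSR$ suffices in Theorem~\ref{thm:FLH}(1).

For $\DSR$ there is one more jump. The principle $\DSR(1,S)$ implies
$\refl(\omega,S)$ \cite[Lemma~2.5]{FLH}, so it refutes $\square(\lambda,\omega)$ by
Theorem~\ref{thm:main}. Question~6.1 of \cite{FLH} asks whether
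$\DSR(1,S^\lambda_\omega)$ or $\DSR(\omega,S^\lambda_\omega)$ can hold while
simultaneous reflection of $\omega_1$ many sets fails. We show that both can, and
that the bound on the width is again exact.

\begin{theorem}\label{thm:DSR}
Assume Martin's Maximum, and let $\lambda\ge\omega_2$ be regular. There is a forcing
extension, with no new sequences of ordinals of length less than $\lambda$, in which
\begin{enumerate}
  \item $\DSR(\omega,S^\lambda_\omega)$ holds;
  \item $\square(\lambda,\omega_1)$ holds;
  \item $\refl(\omega_1,S)$ fails for every stationary $S\subseteq\lambda$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:implications} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:exact}, and Section~\ref{sec:indexed} that of
Theorem~\ref{thm:DSR}. In Section~\ref{sec:separations} we treat the case
$\hat\kappa=\lambda$, and we answer \cite[Question~6.3]{FLH} with a model in which
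$\sDSR(\omega,S^{\omega_2}_\omega)$ holds and $\DSR(1,S^{\omega_2}_\omega)$ fails. We
have not determined the exact width for $\DSR({<}\kappa,S)$ when $\kappa$ is an
uncountable limit cardinal or the successor of a singular cardinal. This is
discussed in Section~\ref{sec:questions}.

\section{Implications}\label{sec:implications}

The proof of Theorem~\ref{thm:main} uses reflection twice. A small amount of
reflection yields a narrow subsystem of the square sequence, and a larger amount is
then shown to be incompatible with that subsystem. This plan goes back to Magidor
and Shelah's proof of the tree property at successors of singular cardinals
\cite{MS}. They work with ultrafilters coming from large cardinals, whereas
reflection supplies only a filter.

We start with the second step. The next lemma is \cite[Claim~2.2]{FLH}, which in
turn adapts the proof of \cite[Thm.~2.18]{HLH}. We repeat the argument to show that
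it needs no reflection.

\begin{lemma}\label{lem:avoid}
Let $\vec\calC$ be a $\square(\lambda,{<}\kappa)$-sequence, where $\kappa<\lambda$,
and let $S\subseteq\lambda$ be stationary. For all sufficiently large
$\alpha\in\lim(\lambda)$ and all $D\in\calC_\alpha$, the set
\[
  S_D=\{\beta\in S\setminus(\alpha+1)\mid C\cap\alpha\neq D\text{ for all }
  C\in\calC_\beta\}
\]
is stationary.
\end{lemma}

\begin{proof}
If not, choose $D_\alpha\in\calC_\alpha$ with $S_{D_\alpha}$ nonstationary for
unboundedly many $\alpha$. These sets form a tree of size $\lambda$ under
end-extension. Given $\kappa$ of them, there is $\beta\in S$ such that each is an
initial segment of a member of $\calC_\beta$. As $|\calC_\beta|<\kappa$, two of them
are comparable. So the tree has height $\lambda$ and levels of size less than
$\kappa<\lambda$. By Kurepa's theorem \cite{Kurepa}, such a tree has a cofinal
branch. The union of this branch is a thread, a contradiction.
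\end{proof}

\begin{definition}
A \emph{$\nu$-subsystem} of a coherent sequence $\vec\calC$ is a sequence
$\langle B_\alpha\mid\alpha\in A\rangle$ such that
\begin{enumerate}
  \item $A\subseteq\lim(\lambda)$ is unbounded;
  \item $B_\alpha\subseteq\calC_\alpha$ and $|B_\alpha|\le\nu$ for all $\alpha\in A$;
  \item for all $\alpha<\beta<\delta$ in $A$, some $C\in B_\delta$ has
  $C\cap\alpha\in B_\alpha$ and $C\cap\beta\in B_\beta$.
\end{enumerate}
\end{definition}

The clubs in a $1$-subsystem end-extend one another, so their union is a thread.

\begin{lemma}\label{lem:subsystem}
Let $\kappa,\nu^+<\lambda$, with $\nu$ infinite. If some
$\square(\lambda,{<}\kappa)$-sequence has a $\nu$-subsystem, then $\refl(\nu^+,S)$
fails for every stationary $S\subseteq\lambda$.
\end{lemma}

\begin{proof}
Let $\langle B_\alpha\mid\alpha\in A\rangle$ be the subsystem, and let $S$ be
stationary. By Lemma~\ref{lem:avoid}, fix $\alpha\in A$ such that $S_D$ is stationary
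for every $D\in B_\alpha$. Also fix $\nu^+$ pairwise disjoint stationary subsets of
$(S\cap\lim(A))\setminus(\alpha+1)$. Suppose that these sets, and the sets $S_D$ for
$D\in B_\alpha$, all reflect at $\gamma$. Then $\cf(\gamma)\ge\nu^+$ and
$\alpha<\gamma=\sup(A\cap\gamma)$.

Pick $\delta\in A$ above $\gamma$. For each $\beta\in A\cap(\alpha,\gamma)$, there is
$C\in B_\delta$ with $C\cap\alpha\in B_\alpha$ and $\beta\in\lim(C)$. Since
$|B_\delta|<\cf(\gamma)$, a single $C$ serves for unboundedly many $\beta<\gamma$.
Hence $C\cap\gamma$ is a club in $\gamma$. Put $D=C\cap\alpha\in B_\alpha$. By
coherence, the club $\lim(C\cap\gamma)$ is disjoint from $S_D$, although $S_D$
reflects at $\gamma$.
\end{proof}

We turn to the first step. Given a proper filter, we say that a property holds
\emph{almost everywhere} if it holds on a set in the filter, and that a set is
\emph{positive} if it meets every set in the filter. The second case of the
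following proof uses Todor\v{c}evi\'c's walks on ordinals \cite{Todorcevic}. The
function $g_\alpha$ there is a form of the characteristic $\lambda_2$ from
\cite{Rinot}, and property $(**)$ is a filter version of indecomposability. See
\cite{LRZ} for related work on indecomposable ultrafilters and squares.

\begin{lemma}\label{lem:filter}
Let $\tau,\theta<\lambda$ be infinite cardinals, with $\theta$ regular. Let
$\vec\calC$ be coherent, and put $\calN=\bigcup_{\alpha\in\lim(\lambda)}\calC_\alpha$.
Suppose that $S\subseteq\lambda$ is stationary, $|\calC_\beta|<\theta$ for all
$\beta\in S$, and $\refl(\tau,S)$ holds. Then there are a proper $\tau^+$-complete
filter $\calF$ on $\calN$ and a stationary $\Sigma\subseteq S^\lambda_\theta$ such that
\[
  \{C\in\calN\mid\alpha\in\lim(C)\}\in\calF\quad\text{for every }\alpha\in\Sigma.
\]
\end{lemma}

\begin{proof}
For stationary $T\subseteq S$, let $[T]=\{C\in\calN\mid\lim(C)\cap T\ne\emptyset\}$.
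If $T$ reflects at $\gamma$, then $\calC_\gamma\subseteq[T]$. By $\refl(\tau,S)$, the
sets $[T]$ therefore generate a proper $\tau^+$-complete filter $\calF_0$ on $\calN$.
For each $\xi<\lambda$, almost every $C$ has $\sup(C)>\xi$. The filter also has the
following property.
\begin{enumerate}
  \item[$(*)$] Let $\xi<\lambda$, and let $g:\calN\to\theta$ satisfy
  $g(C)=g(C\cap\beta)$ whenever $\xi<\beta\in\lim(C)$. Then there is $i<\theta$ such
  that $g<i$ almost everywhere.
\end{enumerate}
Indeed, $g[\calC_\beta]$ is bounded in $\theta$ for each $\beta\in S$. Since
$\theta<\lambda$, one $i<\theta$ is a strict bound for all $\beta$ in some stationary
$T\subseteq S\setminus(\xi+1)$. By coherence, $g<i$ on $[T]$.

For $\xi<\lambda$ and $C\in\calN$, let $f_\xi(C)=\min(C\setminus\xi)$, or $0$ if
$C\subseteq\xi$. Note that $f_\xi(C)=f_\xi(C\cap\beta)$ whenever $\xi<\beta\in\lim(C)$.

\medskip
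\noindent\textbf{Case 1:} \emph{For every $\xi<\lambda$ there is $h(\xi)<\lambda$ such
that $f_\xi<h(\xi)$ almost everywhere.}

Let $\calF=\calF_0$, and let $\Sigma$ be the set of $\alpha\in S^\lambda_\theta$ that
are closed under $h$. Fix $\alpha\in\Sigma$ and an increasing sequence
$\langle\alpha_i\mid i<\theta\rangle$ cofinal in $\alpha$. Let $g(C)$ be the least
$i$ with $C\cap\alpha\subseteq\alpha_i$, or $0$ if there is none. By $(*)$, there is
$i<\theta$ such that almost every $C$ either is unbounded in $\alpha$ or misses
$[\alpha_i,\alpha)$. But almost every $C$ meets $[\alpha_i,h(\alpha_i))$, which is
contained in $[\alpha_i,\alpha)$. Hence $\alpha\in\lim(C)$ for almost every $C$.

\medskip
\noindent\textbf{Case 2:} \emph{For some $\xi<\lambda$, the function $f=f_\xi$ is not
almost everywhere bounded below $\lambda$.}

Define
\[
  \calF_1=\{Y\subseteq\lambda\mid f^{-1}[Y\cup\zeta]\in\calF_0\text{ for some }
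  \zeta<\lambda\}.
\]
This is a proper $\tau^+$-complete filter containing the final segments of $\lambda$.
From now on, ``almost everywhere'' refers to $\calF_1$. Applying $(*)$ to functions
of the form $g\circ f$, we obtain:
\begin{enumerate}
  \item[$(**)$] Every function from $\lambda$ into an ordinal of cofinality $\theta$
  is almost everywhere bounded below that ordinal.
\end{enumerate}

Choose $e_y\in\calC_y$ for $y\in\lim(\lambda)$, and let $e_{y+1}=\{y\}$. For
$\alpha\le y<\lambda$, the \emph{walk from $y$ to $\alpha$} is the decreasing sequence
given by $y_0=y$ and, as long as $y_k>\alpha$, by
$y_{k+1}=\min(e_{y_k}\setminus\alpha)$. It ends at $\alpha$. Let $\Tr(\alpha,y)$ be
the finite set of its terms.

Suppose that $\alpha\in S^\lambda_\theta$ and $y\ge\alpha$. Let $y_m$ be the first
term of this walk for which $e_{y_m}\cap\alpha$ is unbounded in $\alpha$. There is
one, since the last term qualifies. Put
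\[
  z_\alpha(y)=y_m\quad\text{and}\quad
  g_\alpha(y)=\sup\Bigl(\bigcup_{k<m}e_{y_k}\cap\alpha\Bigr)<\alpha.
\]
If $g_\alpha(y)<\varepsilon<\alpha$, then $e_{y_k}$ misses $[\varepsilon,\alpha)$ for
all $k<m$. The walk from $y$ to $\varepsilon$ thus also begins with
$y_0,\dots,y_m$, and its next term, $\min(e_{y_m}\setminus\varepsilon)$, is below
$\alpha$. This shows that
\begin{equation}\label{eq:walk}
  g_\alpha(y)<\varepsilon<\alpha\quad\Longrightarrow\quad
  z_\alpha(y)=\min(\Tr(\varepsilon,y)\setminus\alpha).
\end{equation}
By $(**)$ and Fodor's lemma, there are $\varepsilon<\lambda$ and a stationary
$\Sigma_0\subseteq S^\lambda_\theta\setminus(\varepsilon+1)$ such that, for each
$\alpha\in\Sigma_0$, we have $g_\alpha<\varepsilon$ almost everywhere.

\begin{claim}
There is $\zeta\in(\varepsilon,\lambda)$ such that, for every $\zeta'<\lambda$, almost
every $y$ satisfies $\Tr(\varepsilon,y)\cap[\zeta,\zeta')=\emptyset$.
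\end{claim}

\begin{proof}
Otherwise we can build an increasing sequence $\langle\zeta_i\mid i<\theta\rangle$ in
$\lambda$ such that each of the sets
\[
  Y_i=\{y\in[\varepsilon,\lambda)\mid
  \Tr(\varepsilon,y)\cap[\zeta_i,\zeta_{i+1})\neq\emptyset\}
\]
is positive. Every $y$ lies in only finitely many $Y_i$. The function sending $y$ to
the largest $i$ with $y\in Y_i$, or to $0$ if there is none, contradicts $(**)$.
\end{proof}

Fix such a $\zeta$, and let $\Sigma=\Sigma_0\setminus\zeta$. For $y\ge\zeta$, let
$z(y)=\min(\Tr(\varepsilon,y)\setminus\zeta)$. Given $\alpha\in\Sigma$, almost every
$y$ satisfies
\[
  y>\alpha,\qquad g_\alpha(y)<\varepsilon,\qquad
  \Tr(\varepsilon,y)\cap[\zeta,\alpha]=\emptyset.
\]
For such $y$, \eqref{eq:walk} gives $z(y)=z_\alpha(y)>\alpha$. So $e_{z(y)}$ is
unbounded in $\alpha$, which means that $z(y)$ is a limit ordinal and
$\alpha\in\lim(e_{z(y)})$. The map $y\mapsto e_{z(y)}$ does not depend on $\alpha$,
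and it takes values in $\calN$ almost everywhere. The image $\calF$ of $\calF_1$
under this map is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vec\calC$ be a $\square(\lambda,{<}\kappa)$-sequence.

\medskip
\noindent\textbf{Case 1:} \emph{$\kappa=\mu^+$.}

We may assume that $\refl(\cf(\mu),S)$ holds for some stationary $S$, since otherwise
$\nu=\cf(\mu)$ works. Apply Lemma~\ref{lem:filter} with $\tau=\cf(\mu)$ and
$\theta=\mu^+$ to get $\calF$ and $\Sigma$. If $\alpha\in\Sigma$, then
$|\calC_\alpha|<\cf(\alpha)$, so distinct members of $\calC_\alpha$ already differ
below some fixed ordinal less than $\alpha$. By Fodor's lemma, there are a stationary
$A\subseteq\Sigma$ and $\varepsilon<\min(A)$ such that $C\mapsto C\cap\varepsilon$ is
injective on $\calC_\alpha$ for every $\alpha\in A$. Let $\alpha_0=\min(A)$.

Write $\calC_{\alpha_0}$ as a union of at most $\cf(\mu)$ sets of size less than
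$\mu$, using singletons if $\mu$ is regular. Almost every $C\in\calN$ has
$C\cap\alpha_0\in\calC_{\alpha_0}$, and $\calF$ is $\cf(\mu)^+$-complete. So for one
of these sets, say $B$, the set $P=\{C\in\calN\mid C\cap\alpha_0\in B\}$ is positive.
For $\alpha\in A$, put $B_\alpha=P\cap\calC_\alpha$. By the choice of $\varepsilon$,
we have $|B_\alpha|\le|B|$. If $\alpha<\beta<\delta$ are in $A$, then some $C\in P$ has
$\alpha,\beta,\delta\in\lim(C)$, and its restrictions to these three ordinals lie in
$B_\alpha$, $B_\beta$ and $B_\delta$. Thus $\langle B_\alpha\mid\alpha\in A\rangle$ is a
$|B|$-subsystem.

If $\mu$ is regular, then $|B|=1$ and we get a thread, which is impossible. If $\mu$
is singular, let $\nu=\max\{|B|,\omega\}^+$. Then $\nu<\mu$, and $\nu$ works by
Lemma~\ref{lem:subsystem}.

\medskip
\noindent\textbf{Case 2:} \emph{$\kappa$ is a limit cardinal.}

We may assume that $\refl(\omega,S)$ holds for some stationary $S$. After shrinking
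$S$, there is an infinite regular $\theta<\kappa$ with $|\calC_\beta|<\theta$ for all
$\beta\in S$. Apply Lemma~\ref{lem:filter} with $\tau=\omega$ to get $\calF$ and
$\Sigma$. Choose an unbounded $A\subseteq\Sigma$ and an infinite cardinal $\mu<\kappa$
such that $|\calC_\alpha|\le\mu$ for all $\alpha\in A$. Any three elements of $A$ are
limit points of a single $C\in\calN$, so $\langle\calC_\alpha\mid\alpha\in A\rangle$ is
a $\mu$-subsystem. By Lemma~\ref{lem:subsystem}, $\nu=\mu^+$ works.

\medskip
For the last assertion of the theorem, take $\kappa=\mu^+$, and note that a regular
cardinal below $\mu^+$ is below $\mu$ when $\mu$ is singular.
\end{proof}

To complete Corollary~\ref{cor:exact} we need a result on finite widths. The
argument is close to that of \cite[Thm.~2.8]{HLH}.

\begin{lemma}\label{lem:finite}
If $\uDSR(1,S)$ holds for some stationary $S\subseteq\lambda$, then
$\square(\lambda,{<}\omega)$ fails.
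\end{lemma}

\begin{proof}
Let $\vec\calC$ be coherent, with every $\calC_\alpha$ finite. After shrinking $S$,
we can write $\calC_\beta=\{C_{\beta,i}\mid i<n\}$ for $\beta\in S$, with $n$ fixed.
For $\xi,\eta<\lambda$, let
\[
  T_{\xi,\eta}=\{\beta\in S\setminus(\xi+1)\mid C\cap[\xi,\eta)=\emptyset
  \text{ for all }C\in\calC_\beta\}.
\]
If $T_{\xi,\eta}$ reflects at $\gamma$ and $C\in\calC_\gamma$, then $\lim(C)$ meets
$T_{\xi,\eta}$, so $\eta\le\min(C\setminus\xi)<\gamma$. For fixed $\xi$ and $\gamma$,
the set of $\eta$ such that $T_{\xi,\eta}$ reflects at $\gamma$ is therefore bounded
below $\gamma$. By $\uDSR(1,S)$, for each $\xi$ there are $h(\xi)<\lambda$ and a club
$E_\xi$ disjoint from $T_{\xi,h(\xi)}$.

Let $A$ be the set of elements of $S\cap\triangle_{\xi<\lambda}E_\xi$ that are closed
under $h$. If $\alpha<\beta$ are in $A$, then $\bigcup\calC_\beta$ meets $[\xi,\alpha)$
for every $\xi<\alpha$, so $\alpha\in\lim(C_{\beta,i})$ for some $i<n$. Let $U$ be an
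ultrafilter on $A$ containing its final segments. For each $\alpha\in A$, there are
$i_\alpha<n$ and $D_\alpha\in\calC_\alpha$ such that
$C_{\beta,i_\alpha}\cap\alpha=D_\alpha$ for $U$-almost all $\beta$. On an unbounded
set where $i_\alpha$ is constant, the $D_\alpha$ end-extend one another, and their
union is a thread.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For $\kappa\le\omega$, use Lemma~\ref{lem:finite} under the first assumption, and
\cite[Thm.~2.8]{HLH} under the second. For uncountable $\kappa$, either assumption
gives $\refl({<}\kappa,S)$. Every infinite regular cardinal below $\hat\kappa$ is below
$\kappa$. So (1) follows from Theorem~\ref{thm:main} applied to $\hat\kappa$, and (2)
from the same theorem applied to $\kappa$.
\end{proof}

\section{Indexed square and $\DSR$}\label{sec:indexed}

The model for Theorem~\ref{thm:DSR} is obtained by a forcing of Hayut and
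Lambie-Hanson that adds an indexed square sequence. Fuchs and Lambie-Hanson used the
same forcing for Theorem~\ref{thm:FLH}(2). They show that, after a suitable thread is
added, stationarily many rows of a given matrix still consist of stationary sets,
and this yields $\sDSR$. To obtain $\DSR$, we find a set of surviving rows that meets
each of its own entries in a stationary set. Martin's Maximum ($\MM$) then provides a
club inside this set of rows.

\subsection{Forcing preliminaries}

The following principle is from \cite{LH}.

\begin{definition}
A \emph{$\sqind(\lambda,\omega_1)$-sequence} assigns to each $\alpha\in\lim(\lambda)$
an ordinal $i(\alpha)<\omega_1$ and a $\subseteq$-increasing sequence
$\langle C_{\alpha,i}\mid i(\alpha)\le i<\omega_1\rangle$ of clubs in $\alpha$, so that
\begin{enumerate}
  \item if $\alpha\in\lim(C_{\beta,i})$, then $i(\alpha)\le i$ and
  $C_{\beta,i}\cap\alpha=C_{\alpha,i}$;
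  \item if $\alpha<\beta$ are limit ordinals, then $\alpha\in\lim(C_{\beta,i})$ for
  some $i$, and hence for all larger $i$;
  \item the coherent sequence given by
  $\calC_\alpha=\{C_{\alpha,i}\mid i(\alpha)\le i<\omega_1\}$ has no thread.
\end{enumerate}
For $i<\omega_1$, let $\bb T_i$ be the set $\{C_{\alpha,i}\mid i(\alpha)\le i\}$,
ordered by end-extension.
\end{definition}

Such a sequence witnesses $\square(\lambda,\omega_1)$. We include the standard proof
of the next lemma, since the case $\lambda=\omega_2$ is not covered by
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:indexed}
If $\lambda\ge\omega_2$ and there is a $\sqind(\lambda,\omega_1)$-sequence, then
$\refl(\omega_1,S)$ fails for every stationary $S\subseteq\lambda$.
\end{lemma}

\begin{proof}
For $\alpha\in\lim(\lambda)$ and $i<\omega_1$, let $S_{\alpha,i}$ be the set of
$\beta\in S\setminus(\alpha+1)$ such that $i<i(\beta)$ or
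$\alpha\notin\lim(C_{\beta,i})$. Suppose that, for some $i$, the set $S_{\alpha,i}$ is
nonstationary for unboundedly many $\alpha$. Any two such $\alpha$ are limit points of
a single $C_{\beta,i}$, so the corresponding sets $C_{\alpha,i}$ have a thread as their
union. As this is impossible, there is $\alpha$ for which every $S_{\alpha,i}$ is
stationary. Given $\gamma>\alpha$ of uncountable cofinality, choose $i$ with
$\alpha\in\lim(C_{\gamma,i})$. Then $\lim(C_{\gamma,i})$ is disjoint from
$S_{\alpha,i}$.
\end{proof}

We use two published results. The first is proved in \cite[\S3.2]{HLH}, and is
recorded in this form in the proof of \cite[Thm.~5.2]{FLH}.

\begin{fact}\label{fact:HLH}
Suppose that $\lambda\ge\omega_2$, $\lambda^{<\lambda}=\lambda$, and
$2^\lambda=\lambda^+$. There is a forcing $\bb R$ that adds a
$\sqind(\lambda,\omega_1)$-sequence with the following properties.
\begin{enumerate}
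  \item For each $i<\omega_1$, $\bb R*\dot{\bb T}_i$ has a dense $\lambda$-directed
  closed subset, and the union of the $\bb T_i$-generic filter is a club in $\lambda$.
  \item In $V^{\bb R}$, for $k<i<\omega_1$, the map $C_{\alpha,k}\mapsto C_{\alpha,i}$
  is a projection from $\bb T_k$ to $\bb T_i$.
  \item In $V^{\bb R}$, for every stationary $T\subseteq\lambda$ there is $k<\omega_1$
  such that some condition in $\bb T_k$ forces $T$ to remain stationary.
\end{enumerate}
\end{fact}

\begin{fact}[Larson {\cite[\S4]{Larson}}]\label{fact:Larson}
$\MM$ is preserved by $\omega_2$-directed closed forcing.
\end{fact}

\subsection{Kernels}

In this subsection, $\lambda\ge\omega_2$, and
$\vec T=\langle T_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$ is a matrix of subsets
of $S^\lambda_\omega$. We do not assume that its entries are stationary.

\begin{definition}
A \emph{kernel} for $\vec T$ is a nonempty set $X\subseteq S^\lambda_\omega$ such that
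$T_{\alpha,n}\cap X$ is stationary for all $\alpha\in X$ and $n<\omega$.
\end{definition}

\begin{lemma}\label{lem:rank}
If $\vec T$ has no kernel, then there are an ordinal-valued function $r$ on
$S^\lambda_\omega$ and a club $E\subseteq\lambda$ with the following property. For each
$\alpha\in S^\lambda_\omega$, there is $n<\omega$ such that $r(\beta)<r(\alpha)$ for all
$\beta\in T_{\alpha,n}\cap E$ above $\alpha$.
\end{lemma}

\begin{proof}
Let $X_0=S^\lambda_\omega$, let
\[
  X_{\xi+1}=\{\alpha\in X_\xi\mid T_{\alpha,n}\cap X_\xi\text{ is stationary for all }
  n<\omega\},
\]
and take intersections at limit stages. The eventual value of this sequence is empty,
since otherwise it would be a kernel. Let $r(\alpha)$ be the $\xi$ with
$\alpha\in X_\xi\setminus X_{\xi+1}$. For each $\alpha\in S^\lambda_\omega$, choose $n$
and a club $E_\alpha$ disjoint from $T_{\alpha,n}\cap X_{r(\alpha)}$. Let $E$ be the
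diagonal intersection of these clubs.
\end{proof}

The next lemma is a variant of the known derivations of reflection from $\MM$ in
\cite{FMS,Larson,Fuchs}. For closely related ``exact'' forms of diagonal reflection,
see \cite{CF,FS}.

\begin{lemma}\label{lem:MM}
Assume $\MM$, and let $X$ be a kernel for $\vec T$. Then there are
$\gamma\in S^\lambda_{\omega_1}$ and a club $F\subseteq\gamma$, contained in $X$, such
that $T_{\alpha,n}$ reflects at $\gamma$ for all $\alpha\in F$ and $n<\omega$.
\end{lemma}

\begin{proof}
Fix pairwise disjoint stationary sets $A_{\xi,n}\subseteq\omega_1\setminus(\xi+1)$ of
limit ordinals, for $\xi<\omega_1$ and $n<\omega$. Let $\bb Q$ consist of the increasing
continuous functions $q:\eta+1\to X$, for $\eta<\omega_1$, such that
\[
  q(\zeta)\in T_{q(\xi),n}\quad\text{whenever }\zeta\in A_{\xi,n}\cap\dom(q).
\]
It is ordered by extension. Let $\chi$ be a large regular cardinal.

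We need the following observation. If $A\subseteq\omega_1$ and
$T\subseteq S^\lambda_\omega$ are stationary, then every element of $H_\chi$ lies in a
countable $N\prec H_\chi$ with $N\cap\omega_1\in A$ and $\sup(N\cap\lambda)\in T$. To see
this, take $M\prec H_\chi$ containing the element, with $\omega_1\subseteq M$ and
$M\cap\lambda\in T$. Then build a continuous chain of countable elementary submodels of
$M$, exhausting $\omega_1$, whose first member contains the element and is cofinal in
$M\cap\lambda$. Some member of the chain works.

We show by induction on $\eta<\omega_1$ that, for all $\rho<\lambda$, every $q\in\bb Q$
with $\dom(q)\subseteq\eta$ has an extension $q'$ with domain $\eta+1$ and
$q'(\eta)>\rho$. Successor steps are clear, as $X$ is unbounded. Let $\eta$ be a limit
ordinal. If $\eta\in A_{\xi,n}$, use the induction hypothesis to arrange that
$\xi\in\dom(q)\subseteq\eta$, and let $T=T_{q(\xi),n}\cap X$. If $\eta$ is in no
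$A_{\xi,n}$, let $T=X$. Choose a countable $N\prec H_\chi$ containing $\bb Q$, $q$,
$\eta$ and $\rho$, with $\beta=\sup(N\cap\lambda)\in T$. By the induction hypothesis,
there is a descending $\omega$-sequence of extensions of $q$ in $N$ whose domains are
cofinal in $\eta$ and whose ranges are cofinal in $\beta$. Extend its union by sending
$\eta$ to $\beta$.

Next, $\bb Q$ preserves stationary subsets of $\omega_1$. Let $A\subseteq\omega_1$ be
stationary, and let $q$ force that $\dot C$ is a club in $\omega_1^V$. By Fodor's lemma,
we may assume that $A$ is contained in a single $A_{\xi,n}$ or is disjoint from all of
them. In the first case, arrange that $\xi\in\dom(q)$, and let $T=T_{q(\xi),n}\cap X$.
In the second, let $T=X$. Choose a countable $N\prec H_\chi$ containing $\bb Q$, $q$ and
$\dot C$, with $\delta=N\cap\omega_1\in A$ and $\beta=\sup(N\cap\lambda)\in T$. By the
previous paragraph, the union of an $N$-generic descending sequence below $q$ maps
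$\delta$ cofinally into $\beta$. Sending $\delta$ to $\beta$ gives a condition that
forces $\delta\in\dot C$.

By $\MM$, there is a function $f:\omega_1\to X$ whose restrictions to successor
ordinals are all in $\bb Q$. Let $F$ be its range and $\gamma=\sup(F)$. For all $\xi$
and $n$, the set $f[A_{\xi,n}]$ is stationary in $\gamma$ and is contained in
$T_{f(\xi),n}$.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:DSR}]
By a preliminary $\lambda$-directed closed forcing and Fact~\ref{fact:Larson}, we may
assume that $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Let $W$ be an
extension by the forcing $\bb R$ of Fact~\ref{fact:HLH}. By Fact~\ref{fact:HLH}(1), the
models $V$, $W$ and $W^{\bb T_i}$ have the same sequences of ordinals of length less
than $\lambda$. By Fact~\ref{fact:Larson}, each $W^{\bb T_i}$ satisfies $\MM$. Clauses
(2) and (3) of the theorem hold in $W$, the latter by Lemma~\ref{lem:indexed}.

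For (1), work in $W$, and let $\vec T=\langle T_{\alpha,n}\mid\alpha<\lambda,\
n<\omega\rangle$ be a matrix of stationary subsets of $S^\lambda_\omega$. It is enough
to find $i<\omega_1$ and a condition in $\bb T_i$ forcing that $\vec T$ has a kernel.
Indeed, Lemma~\ref{lem:MM} then gives $\gamma$ and $F$ in an extension by $\bb T_i$.
Since that extension has no new bounded subsets of $\lambda$, the same $\gamma$ and $F$
work in $W$.

Suppose that there is no such condition. For each $i<\omega_1$, fix $\bb T_i$-names
$\dot r_i$ and $\dot E_i$ for a function and a club as in Lemma~\ref{lem:rank}. Call
$\beta\in\lim(\lambda)$ \emph{good} if, for all sufficiently large $i<\omega_1$,
\[
  C_{\beta,i}\Vdash_{\bb T_i}\beta\in\dot E_i.
\]

\begin{claim}
In $W$, the good ordinals contain a club.
\end{claim}

\begin{proof}
Suppose that the set $R$ of limit ordinals that are not good is stationary. By
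Fact~\ref{fact:HLH}(3), there are $k<\omega_1$ and a $\bb T_k$-generic filter $J$ over
$W$ such that $R$ is stationary in $W[J]$. Work in $W[J]$, and let $D=\bigcup J$. Then
$J=\{C_{\beta,k}\mid\beta\in\lim(D)\}$. For $k\le i<\omega_1$, the sequence
$\langle C_{\beta,i}\mid\beta\in\lim(D)\rangle$ is descending in $\bb T_i$, and by
Fact~\ref{fact:HLH}(2) it generates a $\bb T_i$-generic filter over $W$.

For each such $i$ and each $\xi<\lambda$, we can therefore choose
$h(i,\xi)\in\lim(D)$ such that $C_{h(i,\xi),i}$ forces $\dot E_i$ to meet the interval
$(\xi,h(i,\xi))$. Since $\lambda>\omega_1$ is regular, there is a club of
$\beta\in\lim(D)$ such that $h(i,\xi)<\beta$ whenever $k\le i<\omega_1$ and $\xi<\beta$.
For such a $\beta$ and every $i\ge k$, the condition $C_{\beta,i}$ forces $\dot E_i$ to
be unbounded in $\beta$, and so forces $\beta\in\dot E_i$. This club is thus disjoint
from $R$, a contradiction.
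\end{proof}

In $W$, every $T_{\alpha,n}$ is stationary and so contains arbitrarily large good
ordinals. Hence there is a nonempty countable set $Z\subseteq S^\lambda_\omega$ of good
ordinals such that, for all $\alpha\in Z$ and $n<\omega$, some element of
$Z\cap T_{\alpha,n}$ lies above $\alpha$. Fix $\delta\in\lim(\lambda)$ above $\sup(Z)$.
Because $Z$ is countable, there is a single $i<\omega_1$ such that every $\beta\in Z$
satisfies
\[
  \beta\in\lim(C_{\delta,i})\quad\text{and}\quad
  C_{\beta,i}\Vdash_{\bb T_i}\beta\in\dot E_i.
\]
Then $C_{\delta,i}$ forces $Z\subseteq\dot E_i$. In an extension by $\bb T_i$ below this
condition, choose $\alpha\in Z$ with $r_i(\alpha)$ least, and let $n$ be as in
Lemma~\ref{lem:rank}. An element $\beta$ of $Z\cap T_{\alpha,n}$ above $\alpha$ has
$r_i(\beta)<r_i(\alpha)$, which is a contradiction.
\end{proof}

\section{Separations}\label{sec:separations}

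\subsection{Successors of singular cardinals}

We show that Corollary~\ref{cor:exact}(2) is optimal, so that the hypothesis
$\mu^+<\lambda$ in Theorem~\ref{thm:main} is necessary. The forcing is Kunen's
\cite{Kunen}. We give the details because we need it at a successor cardinal.

\begin{theorem}\label{thm:boundary}
Suppose that $1<\kappa<\lambda=\lambda^{<\lambda}$, $S\subseteq\lambda$ is stationary,
and $\sDSR^*({<}\kappa,S)$ holds. Then some cofinality-preserving extension satisfies
both $\sDSR({<}\kappa,S)$ and $\square(\lambda,{<}\lambda)$.
\end{theorem}

\begin{proof}
If $s$ and $t$ are binary sequences with $\dom(s)\le\dom(t)$, let $s*t$ be the result of
replacing the initial segment of $t$ of length $\dom(s)$ by $s$. A condition in $\bb K$
is a nonempty set $p\subseteq{}^{\le\gamma_p}2$ of size less than $\lambda$, where
$\gamma_p<\lambda$, such that
\begin{itemize}
  \item $p$ is closed under restrictions and under $*$;
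  \item each node of length less than $\gamma_p$ has both of its immediate successors
  in $p$, and has an extension in $p$ of length $\gamma_p$.
\end{itemize}
We let $q\le p$ if $\gamma_q\ge\gamma_p$ and $q\cap{}^{\le\gamma_p}2=p$. Let $\dot\calT$
name the union of the generic filter, viewed as a forcing under extension of sequences.

The set $\bb U$ of pairs $(p,t)$ with $t\in p\cap{}^{\gamma_p}2$ is dense in
$\bb K*\dot\calT$ and has size $\lambda$. Compatible elements of $\bb U$ are comparable.
Consider a strictly descending sequence of pairs $(p_\xi,t_\xi)$ in $\bb U$, of limit
length less than $\lambda$. With $P=\bigcup_\xi p_\xi$ and $b=\bigcup_\xi t_\xi$, the pair
\begin{equation}\label{eq:limit}
  (P\cup\{s*b\mid s\in P\},\ b)
\end{equation}
is a lower bound in $\bb U$. So $\bb U$ is $\lambda$-directed closed, $\bb K$ preserves
cofinalities, and $\dot\calT$ is forced to have height $\lambda$ and levels of size less
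than $\lambda$.

We check that $\dot\calT$ is forced to be $\lambda$-cc. Let $\dot A$ name a maximal
antichain. Given $(p,t)\in\bb U$ and $s\in p$, find $q<p$ and a top node $v\supseteq s*t$
of $q$ such that $q$ forces $v$ to extend an element of $\dot A$. Then $(q,t*v)$ extends
$(p,t)$, and $s*(t*v)=v$. Using the closure of $\bb U$, do this successively for all
$s\in p$, and repeat the whole process $\omega$ times. In the resulting lower bound
\eqref{eq:limit}, every top node is forced to extend an element of $\dot A$. Its first
coordinate therefore forces $|\dot A|<\lambda$. As $\calT$ splits at every node, it has
no cofinal branch.

Let $G$ be $\bb K$-generic. In $V[G]$, for $t\in\calT$ of limit length $\alpha$, put
\[
  C_t=\{2\cdot\xi\mid\xi<\alpha\}\cup\{2\cdot\xi+1\mid t(\xi)=1\}.
\]
Then $C_t$ is a club in $\alpha$, and $C_t\cap\beta=C_{t\restriction\beta}$ for limit
$\beta<\alpha$. So the sets $\calC_\alpha=\{C_t\mid t\in\calT\cap{}^\alpha2\}$ form a
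coherent sequence. A thread would code a cofinal branch, so
$\square(\lambda,{<}\lambda)$ holds.

Finally, the entries of any matrix of stationary subsets of $S$ in $V[G]$ stay stationary
after forcing with $\calT$, by the chain condition. That extension satisfies
$\sDSR({<}\kappa,S)$ and has no new bounded subsets of $\lambda$. Hence the witnesses
found there also work in $V[G]$.
\end{proof}

\begin{remark}
The hypotheses hold for $\lambda=\kappa^+$ and $S=S^\lambda_\omega$ if $\kappa$ is a
singular limit of supercompact cardinals that are indestructible in the sense of
\cite{Laver}. First, $2^\kappa=\kappa^+$ by \cite{Solovay}. Next, given a matrix, choose
a stationary $R\subseteq S^\lambda_\omega$ on which the row lengths $\ell_\alpha$ have a
constant value. Let $j$ be a $\lambda$-supercompactness embedding with critical point
between this value and $\kappa$. For every stationary $T\subseteq S^\lambda_\omega$, the
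set $j[T]$ is stationary in $\gamma=\sup(j[\lambda])$. Thus $\gamma$ and $j[R]$ witness
the required reflection for the image of the matrix, and elementarity gives
$\sDSR({<}\kappa,S)$. By indestructibility, the argument still applies after any
$\lambda$-directed closed forcing.
\end{remark}

\subsection{Separating $\sDSR$ from $\DSR$ at $\omega_2$}

Theorem~3.21 of \cite{FLH} separates $\sDSR({<}\kappa,S^\lambda_\omega)$ from
$\DSR(1,S^\lambda_\omega)$ under the assumption $\kappa^+<\lambda$. Question~6.3 of that
paper asks whether the separation is possible with $\kappa$ uncountable and
$\lambda=\kappa^+$. We obtain it for $\kappa=\omega_1$ by arranging that
$\DSR(1,S^{\omega_2}_\omega)$ implies $\refl(\omega_1,S^{\omega_2}_\omega)$, in contrast
with Theorem~\ref{thm:DSR}. The use of ground model cofinalities follows an observation
of Silver; see \cite{Friedman}.

\begin{theorem}
If there is a weakly compact cardinal, then in some forcing extension
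$\sDSR(\omega,S^{\omega_2}_\omega)$ holds and $\DSR(1,S^{\omega_2}_\omega)$ fails.
\end{theorem}

\begin{proof}
Let $\lambda$ be weakly compact, and let $\iota<\lambda$ be inaccessible. Enumerate the
infinite regular cardinals below $\iota$ as $\langle\theta_i\mid i<\iota\rangle$, and put
$A_i=(S^\lambda_{\theta_i})^V$. We form three successive extensions.
\begin{itemize}
  \item $V_1$ is an extension by $\mathrm{Col}(\omega,{<}\iota)$. There $\iota=\omega_1$,
  and $\lambda$ is still weakly compact.
  \item By \cite[Thm.~3.1 and Lemma~2.4]{FLH}, $V_1$ has a countably closed extension
  $V_2$ in which $\lambda=\lambda^{<\lambda}=\omega_2$ and
  $\DSR^*(\omega,S^\lambda_\omega)$ holds.
  \item By \cite[Thm.~3.19]{FLH} with $\kappa=\omega_1$, $V_2$ has a
  $\lambda$-strategically closed extension $V_3$ in which
  $\sDSR(\omega,S^\lambda_\omega)$ holds and $\refl(\omega_1,S^\lambda_\omega)$ fails.
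\end{itemize}

Suppose that $\gamma<\lambda$ has uncountable cofinality in $V_3$, and let $i<\omega_1$.
Then $\cf^V(\gamma)\ge\iota$, so $A_i\cap\gamma$ is stationary in $\gamma$ in $V$. It stays
stationary in $V_1$, by the $\iota$-cc. In $V_1$ it consists of ordinals of countable
cofinality, so it stays stationary in $V_2$. It is also stationary in $V_3$, which has no
new subsets of $\gamma$.

In $V_3$, let $\langle T_i\mid i<\omega_1\rangle$ be stationary subsets of
$S^\lambda_\omega$ with no common reflection point. Put $S_\alpha=T_i$ if $\alpha\in A_i$,
and $S_\alpha=T_0$ if $\alpha$ is in no $A_i$. If $\gamma$ and $F$ witnessed
$\DSR(1,S^\lambda_\omega)$ for this sequence, then $F$ would meet every $A_i$, and so every
$T_i$ would reflect at $\gamma$.
\end{proof}

The large cardinal assumption is optimal, since $\refl(2,S^{\omega_2}_\omega)$ already
implies that $\omega_2$ is weakly compact in $L$ \cite{Magidor}.

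\section{Questions}\label{sec:questions}

For $\uDSR$ and $\sDSR$, and for $\refl$ with at least two sets, the results above give
the exact width for all $\kappa<\lambda$. For $\DSR({<}\kappa,S^\lambda_\omega)$, the least
possible width is $\omega_1$ when $1<\kappa\le\omega_1$, by Theorems~\ref{thm:main} and
\ref{thm:DSR}. It is $\kappa$ when $\kappa$ is the successor of an uncountable regular
cardinal, by \cite[Thm.~3.28]{FLH}. The other cases remain open.

\begin{question}
Is $\DSR({<}\kappa,S)$ consistent with $\square(\lambda,\hat\kappa)$ when $\kappa$ is an
uncountable limit cardinal or the successor of a singular cardinal, and
$\hat\kappa<\lambda$?
\end{question}

A positive answer seems to require a replacement for Lemma~\ref{lem:MM} that produces
longer closed sets. For example, suppose that $\mu$ is singular, $\DSR(\mu,S)$ holds, and
$\langle T_i\mid i<\mu^+\rangle$ witnesses the failure of $\refl(\mu^+,S)$. Given
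$b:\lambda\to\mu^+$, consider the matrix whose row $\alpha$ lists the sets $T_i$ for
$i<b(\alpha)$, along with $\mu$ fixed pairwise disjoint stationary subsets of $S$. A
diagonal reflection point has cofinality greater than $\mu$, and $b$ must be bounded on
the associated club. This leads to the following problem.

\begin{question}
Is it consistent that there are a singular cardinal $\mu$ and a regular $\lambda>\mu^+$
such that every function $b:\lambda\to\mu^+$ is bounded on some set of order type $\mu^+$
that is closed in its supremum?
\end{question}

\end{document}
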